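\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\Aut{\mathrm{Aut}}
\def\U{\mathrm{U}}
\def\M{\mathfrak M}
\def\Q{\mathcal Q}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
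\def\cS{\mathcal S}

\title[Rigid Galois groups and canonical bases]{On rigid Galois groups and the strong canonical base property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palac\'\i n and Pillay \cite{PP} proved, for a broad class of superstable theories of finite rank, that the strong canonical base property is equivalent to rigidity of the relevant definable Galois groups. We give a short proof of their theorem, under the same hypotheses, from textbook stability theory. It needs neither Chatzidakis' theorem on canonical bases nor the theory of levels, and makes no use of analyzability.
\end{abstract}

\maketitle

\section{Introduction}

A stable theory is $1$-based when the canonical base of each stationary type is algebraic over any realization of the type. By \cite{HP}, a group which is type-definable over $B$ in such a theory is {\em rigid}: its connected type-definable subgroups are all type-definable over $\acl(B)$. The {\em strong canonical base property} (strong CBP) relaxes $1$-basedness by allowing the canonical base to be algebraic over a realization together with a certain invariant set $\Q$, built from the non locally modular minimal types.

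Hrushovski, Palac\'\i n and Pillay \cite{HPP} derived a property of this kind from rigidity of Galois groups, for theories coordinatised by strongly minimal sets over $\emptyset$. There the place of $\Q$ is taken by all of these sets, modular or not; see also \cite{PW2}. Palac\'\i n and Pillay then defined the strong CBP in a wider finite rank setting and proved it equivalent to rigidity of the Galois groups relative to $\Q$ \cite[Theorem 3.4]{PP}. To get from rigidity to the strong CBP, they invoke Chatzidakis' theorem that canonical bases are analyzable in the non locally modular minimal types \cite[Theorem 1.16]{Ch} and convert that analysis into one in $\Q$. They then reduce to internal types by the theorem of Palac\'\i n and Wagner that an analyzable tuple is dominated by its first level \cite[Section 3]{PW}. For the converse they compute the canonical base of the generic type of a homogeneous space.

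Here we prove the same equivalence (Theorem \ref{ThmMain} in Section 3) without any of these four steps. Given $a$ and $b$, we put $C=\acl(b)\cap\acl(a,\Q)$ and take a maximal subset $A$ of $\acl(C,a)$ which is independent from $b$ over $C$. Rigidity makes $\tp(a/A)$ foreign to $\Q$, and $1$-basedness makes the same type foreign to the locally modular minimal types. So it is algebraic, which is the strong CBP. For the converse we show that each connected subgroup of a Galois group is the stabilizer of a subset of one fixed small set, so that there are only boundedly many of them. Section 2 contains the steps which are valid in any stable theory.

Several ingredients are borrowed. The set $C$ and the orbit argument of Lemma \ref{LemRigid} come from \cite[Lemma 2.3 and Theorem 2.5]{HPP}. The idea of applying the strong CBP to the canonical parameter of an orbit is from \cite{PP}, and the Galois correspondence behind Lemma \ref{LemConverse} goes back to Poizat \cite{Po}. Lemma \ref{LemDescent} is folklore (see \cite[Corollary 2.4]{PW}), and we use it much as it is used to prove the domination theorem of \cite{PW}, which extends a result of Buechler \cite{Bu}. Lemma \ref{LemModular} is also well known (see \cite{Wa} for a far more general result). We prove all of these lemmas. The simplification lies in treating the modular and nonmodular types together by means of the single set $A$, and in the counting argument for the converse.

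\medskip
Our reference for stability theory is \cite{PilBook}. We work in a saturated monster model $\M=\M^{\rm eq}$ of a complete stable theory $T$. Parameter sets and tuples are small, possibly infinite. We write $\cb(a/B)$ for $\cb(\stp(a/B))$. It is contained in $\acl(B)$ and in the definable closure of any infinite Morley sequence of $\stp(a/B)$. For algebraically closed $C\subseteq\acl(B)$, we have $a\ind_C B$ if and only if $\cb(a/B)\subseteq C$.

Let $\cP$ be a family of partial types. A finite tuple $b$ is {\em $\cP$-internal over $C$}, and $\stp(b/C)$ is {\em $\cP$-internal}, if $b\in\dcl(D,e)$ for some $D\supseteq C$ with $b\ind_C D$ and some tuple $e$ of realizations of members of $\cP$ whose parameters lie in $D$. The finite tuples which are $\cP$-internal over $C$ are closed under concatenation and definable closure. If $C\subseteq C'$, then $\cP$-internality of $b$ over $C$ implies that over $C'$, and the converse holds when $b\ind_C C'$.

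Let $\Q$ be a family of partial types over $\emptyset$, identified with the set of all their realizations. The {\em Galois group relative to $\Q$} of a stationary $\Q$-internal type $p\in S(B)$ is the group $G$ of permutations of $p(\M)$ induced by $\Aut(\M/B,\Q)$. For the following see Lemma 7.4.2, Theorem 7.4.8 and its proof in \cite{PilBook}, or the summary in \cite[Sections 1 and 2]{Ji}.

\begin{fact}\label{FactGal}\leavevmode
\begin{enumerate}
\item The group $G$ is type-definable over $B$ and acts $B$-definably on $p(\M)$. Some finite tuple $\bar a$ of realizations of $p$, called a fundamental system, satisfies $p(\M)\subseteq\dcl(B,\bar a,\Q)$. In particular each $g\in G$ is determined by $g\bar a$.
\item The orbit of a finite tuple $c$ under $\Aut(\M/D,\Q)$ is the set of realizations of $\tp(c/D,\Q)$, and it is type-definable over a small set.
\end{enumerate}
\end{fact}

By (2), an element whose orbit under $\Aut(\M/D,\Q)$ is bounded belongs to $\acl(D,\Q)$. For $D\supseteq B$, let $G(D)$ be the subgroup of $G$ induced by $\Aut(\M/D,\Q)$. It consists of those $g$ for which $g\bar a$ realizes $\tp(\bar a/D,\Q)$, so it is type-definable.

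A type-definable group is {\em connected} if it has no proper type-definable subgroup of bounded index. A {\em canonical parameter over $D$} of a set $X$ is a tuple fixed by exactly those automorphisms over $D$ which fix $X$ setwise. The first part of the next fact is in \cite[Chapter 1, Section 6]{PilBook}, and the second is elimination of hyperimaginaries \cite{PiPo}.

\begin{fact}\label{FactCode}
A type-definable group $K$ has a canonical parameter, and has a connected type-definable subgroup $K^0$ of bounded index. Each class of a $D$-type-definable equivalence relation has a canonical parameter over $D$.
\end{fact}

\section{The local theory}

Throughout this section $T$ is stable and $\Q$ is any family of partial types over $\emptyset$. We begin with the two arguments which involve groups.

\begin{lem}\label{LemRigid}
Suppose that $\acl(C,b)\cap\acl(C,a,\Q)=C$, and that $p=\tp(b/C)$ is $\Q$-internal with rigid Galois group $G$. Then $a\ind_C b$.
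\end{lem}
\begin{proof}
Let $H=G(Ca)^0$. By rigidity $H$ is type-definable over $\acl(C)=C$, so the orbit $X=Hb$ has a canonical parameter $d$ over $C$, and $d\subseteq\dcl(C,b)$. An automorphism over $C,a,\Q$ sends $X$ to $gHb$ for some $g\in G(Ca)$. There are boundedly many cosets $gH$, so $d\subseteq\acl(C,a,\Q)$, and hence $d\subseteq C$.

Thus $X$ is invariant over $C$, and as it contains $b$ it is all of $p(\M)$. Since $H\le G(Ca)$, all realizations of $p$ have the same type over $C,a$. Some realization is independent from $a$ over $C$, hence so is $b$.
\end{proof}

\begin{lem}\label{LemConverse}
Let $p\in S(B)$ be stationary and $\Q$-internal, with Galois group $G$ and fundamental system $\bar a$. If $\cb(d/B,\bar a)\subseteq\acl(B,d,\Q)$ for every tuple $d$, then $G$ is rigid.
\end{lem}
\begin{proof}
Let $H\le G$ be type-definable and connected, and put $X=H\bar a$. Then $H=\{g\in G:gX=X\}$, so an automorphism over $B$ which fixes $X$ also fixes the canonical parameter $u$ of $H$. By Fact \ref{FactCode}, $X$ therefore has a canonical parameter $d$ over $B$, namely $u$ together with a canonical parameter over $B,u$. Put
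$$E=\acl(B,\bar a)\cap\acl(B,d,\Q).$$
We claim that $H=G(E)$.

By hypothesis $\bar a\ind_E d$. As $X$ is type-definable over $B,d$, the global nonforking extension $q$ of the stationary type $\tp(\bar a/E)$ implies $x\in X$. Let $g\in G(E)$ be induced by $\sigma\in\Aut(\M/E,\Q)$. Then $\sigma(q)=q$, so $q$ also implies $x\in\sigma(X)$. Hence $\sigma(X)=gH\bar a$ meets $X=H\bar a$, and $g\in H$. So $G(E)\le H$.

On the other hand, the automorphisms over $B,\Q$ which induce elements of $H$ fix $X$, and so fix $d$. As $E\subseteq\acl(B,d,\Q)$, they have only boundedly many restrictions to $E$. Hence $G(E)$ has bounded index in $H$, and the claim follows by connectedness.

So $G$ has no more connected type-definable subgroups than $\acl(B,\bar a)$ has subsets. In particular $H$ has boundedly many conjugates under $\Aut(\M/B)$, that is, $u\subseteq\acl(B)$.
\end{proof}

The next two lemmas use only forking calculus. In both, $\cP$ is a family of partial types which is invariant under $\Aut(\M/C)$.

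\begin{lem}\label{LemDescent}
Let $D\supseteq C$ with $b\ind_C D$, and let $e$ be $\cP$-internal over $D$. If $e\nind_D b$, then $e\nind_D b'$ for some $b'\in\acl(C,b)$ which is $\cP$-internal over $C$.
\end{lem}
\begin{proof}
Let $c=\cb(D,e/C,b)$. Then $e\ind_{Dc}b$, so $e\nind_D b'$ for some finite $b'\subseteq c$. Take a Morley sequence $(D_ie_i)_{i\le n}$ of $\stp(D,e/C,b)$ over which $b'$ is definable, and let $D^*=\bigcup_i D_i$. By invariance each $e_i$ is $\cP$-internal over $D_i$, hence over $D^*$. So $b'$ is $\cP$-internal over $D^*$. The $D_i$ are independent over $C,b$, and each is independent from $b$ over $C$. Thus $b'\ind_C D^*$, and $b'$ is $\cP$-internal over $C$.
\end{proof}

\begin{defn}
A stationary type $\tp(a/A)$ is {\em foreign to $\cP$} if $a\ind_D e$ whenever $D\supseteq A$, $a\ind_A D$, and $e$ is $\cP$-internal over $D$.
\end{defn}

Given $a$, $b$ and $C$, Zorn's lemma and the finite character of forking provide a set $A$ which is maximal subject to
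\begin{equation}\label{EqMax}
C\subseteq A\subseteq\acl(C,a)\quad\text{and}\quad A\ind_C b.\tag{$*$}
\end{equation}
Such a set is algebraically closed, and its choice does not involve $\cP$.

\begin{lem}\label{LemMax}
Let $A$ be maximal subject to \eqref{EqMax}. If $a\ind_C b'$ for every $b'\in\acl(C,b)$ which is $\cP$-internal over $C$, then $\tp(a/A)$ is foreign to $\cP$.
\end{lem}
\begin{proof}
Otherwise Lemma \ref{LemDescent}, with $(A,a)$ in place of $(C,b)$, gives a tuple $a'\in\acl(A,a)=\acl(C,a)$ which is $\cP$-internal over $A$ and not contained in $A$. By maximality $a'\nind_A b$. The same lemma, now with $(A,a')$ in place of $(D,e)$, gives $b'\in\acl(C,b)$ which is $\cP$-internal over $C$ and satisfies $a'\nind_A b'$. Since $A$ and $a'$ lie in $\acl(C,a)$, this contradicts $a\ind_C b'$.
\end{proof}

The following remark is not needed for the main theorem.

\begin{remark}
These lemmas also yield the local equivalence \cite[Theorem 2.5]{PP} (if $\Q$ has parameters, name them). It says that all Galois groups relative to $\Q$ are rigid if and only if $\cb(a/B,b)\subseteq\acl(B,a,\Q)$ for all $a$ whenever $\tp(b/B)$ is analyzable in $\Q$. Here analyzability means that $b\in\acl(B,b_{<\alpha})$ for a sequence $(b_i)_{i<\alpha}$ in $\dcl(B,b)$ with each $b_i$ being $\Q$-internal over $B,b_{<i}$.
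\end{remark}
\begin{proof}
Right to left is Lemma \ref{LemConverse}. For the other direction put $C=\acl(B,b)\cap\acl(B,a,\Q)$ and take $A$ maximal subject to \eqref{EqMax}. By Lemmas \ref{LemRigid} and \ref{LemMax}, $\tp(a/A)$ is foreign to $\Q$. So $a\ind_A b_{<i}$ for all $i\le\alpha$, by induction. Thus $a\ind_A b$, and $a\ind_C b$ by transitivity.
\end{proof}

\section{The global theory and the strong canonical base property}

A {\em minimal} type is a stationary type of $\U$-rank $1$. Let $\cL$ be the family of locally modular minimal types and $\cS$ the family of the remaining ones, in both cases over arbitrary parameters. These families are invariant under automorphisms and parallelism. The setting is that of \cite[Section 3]{PP}.

\subsection*{Assumption} $T$ is superstable, all types of finite tuples have finite $\U$-rank, and each member of $\cS$ is nonorthogonal to $\emptyset$, that is, to some strong type over $\emptyset$.

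\medskip
From now on $\Q$ is the family of the types $\tp(c/\emptyset)$ for which $c$ is $\cS$-internal over $\emptyset$.

\begin{defn}
$T$ has the {\em strong CBP} if $b=\cb(a/b)$ implies $b\subseteq\acl(a,\Q)$.
\end{defn}

If $b=\cb(a/B)$ then $b=\cb(a/b)$. So the strong CBP says that $\cb(a/B)\subseteq\acl(a,\Q)$ for all $a$ and $B$. It makes no difference whether $a$ is required to be finite, since $\cb(a/B)$ is generated by the $\cb(a_0/B)$ for finite $a_0\subseteq a$.

We use three basic facts from Chapters 1 and 2 of \cite{PilBook}.

\begin{fact}\label{FactMin}
Let $N$ be a $|T|^+$-saturated model.
\begin{enumerate}
\item A nonalgebraic stationary type of finite $\U$-rank is nonorthogonal to some minimal type.
\item If $p,q\in S(N)$ are nonorthogonal, then each realization of $p$ forks over $N$ with some realization of $q$.
\item A locally modular minimal type $r\in S(N)$ is $1$-based: $\cb(e/D)\subseteq\acl(N,e)$ for every tuple $e$ of realizations of $r$ and every $D\supseteq N$.
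\end{enumerate}
\end{fact}

The first lemma is the counterpart for $\cL$ of Lemma \ref{LemRigid}.

\begin{lem}\label{LemModular}
Suppose that $\acl(C,b)\cap\acl(C,a)=C$, and that $b$ is $\cL$-internal over $C$. Then $a\ind_C b$.
\end{lem}
\begin{proof}
Choose a $|T|^+$-saturated model $N\supseteq C$ with $b\ind_C N$, and a finite tuple $e=e_1\ldots e_k$ with $b\in\acl(N,e)$, where each $e_j$ is a tuple of realizations of a single type $r_j\in\cL\cap S(N)$. By Fact \ref{FactMin}(2), after replacing coordinates of $e$ by elements interalgebraic with them over $N$, we may take the $r_j$ pairwise orthogonal. We may also arrange that $Ne\ind_{Cb}a$. Then $N\ind_C ab$, so $\cb(b/C,a)=\cb(b/N,a)$.

Put $F=\acl(N,e)\cap\acl(N,a)$. By Fact \ref{FactMin}(3), $e_j\ind_F Na$ for each $j$. Over $N,a$, each $e_j$ is interalgebraic with a Morley sequence of the nonforking extension of $r_j$, so by orthogonality the $e_j$ are independent over $N,a$. Hence $e\ind_F Na$, and so $b\ind_F Na$. Therefore
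$$\cb(b/C,a)\subseteq\acl(N,e)\cap\acl(C,a)\subseteq\acl(C,b)\cap\acl(C,a)=C,$$
where the second inclusion holds because $Ne\ind_{Cb}a$.
\end{proof}

\begin{lem}\label{LemForeign}
Let $a$ be finite and $A$ algebraically closed. If $\tp(a/A)$ is foreign to both $\cL$ and $\Q$, then $a\in A$.
\end{lem}
\begin{proof}
Otherwise $\tp(a/A)$ is nonorthogonal to a minimal type $r$, which we may take over a $|T|^+$-saturated model $N\supseteq A$. Replacing $a$ by a conjugate over $A$, assume $a\ind_A N$. By Fact \ref{FactMin}(2) some realization $e$ of $r$ forks with $a$ over $N$. As $\tp(a/A)$ is foreign to $\cL$, we have $r\in\cS$.

By the Assumption and Fact \ref{FactMin}(2), there is $c$ with $c\ind N$ and $e\nind_N c$. By Lemma \ref{LemDescent}, with $C=\emptyset$, $D=N$ and $\cP=\cS$, we may take $c$ to be $\cS$-internal over $\emptyset$, that is, $c\in\Q$. Since $r$ is minimal, $e$ lies in $\acl(N,a)\cap\acl(N,c)$ but not in $N$. So $a\nind_N c$, although $\tp(a/A)$ is foreign to $\Q$.
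\end{proof}

We can now prove the theorem of Palac\'\i n and Pillay.

\begin{thm}\label{ThmMain}
Under the Assumption, the following are equivalent:
\begin{enumerate}
\item Every Galois group relative to $\Q$ is rigid.
\item $T$ has the strong CBP.
\end{enumerate}
\end{thm}
\begin{proof}
That (2) implies (1) is immediate from Lemma \ref{LemConverse}.

Assume (1). Let $a$ be a finite tuple, let $b$ be any tuple, and put $C=\acl(b)\cap\acl(a,\Q)$. For every $b'\in\acl(b)=\acl(C,b)$ we have
$$\acl(C,b')\cap\acl(C,a,\Q)=C.$$
So $a\ind_C b'$ if $b'$ is $\Q$-internal over $C$, by Lemma \ref{LemRigid}, and also if $b'$ is $\cL$-internal over $C$, by Lemma \ref{LemModular}. Take $A$ maximal subject to \eqref{EqMax}. By Lemma \ref{LemMax}, $\tp(a/A)$ is foreign to both $\Q$ and $\cL$, so $a\in A$ by Lemma \ref{LemForeign}. Hence $a\ind_C b$, and $\cb(a/b)\subseteq C\subseteq\acl(a,\Q)$.
\end{proof}

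We end with a comment on the hypotheses. The Assumption was used only in Lemma \ref{LemForeign}, and finiteness of rank only to find the type $r$ there. So the proof applies to any stable theory in which each nonalgebraic type is nonorthogonal to a minimal type and each member of $\cS$ is nonorthogonal to $\emptyset$.

\end{document}
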